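# Optimal decay rates for the massless Vlasov equation on Kerr spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact decay rates of massless Vlasov fields outside a subextremal Kerr black hole, for bounded, rapidly decaying data. The non-degenerate energy flux is generically comparable to $e^{-\gamma_*\tau}$ on Schwarzschild and to $\tau^{-1/2}e^{-\gamma_*\tau}$ on a rotating black hole, where $\gamma_*$ is the Lyapunov exponent of the co-rotating circular photon orbit. We also find the optimal bound for the energy density at every point. Its exponential rate depends on the latitude and, near the axis of a rapidly rotating black hole, is fixed by the red-shift. The proof combines an almost conserved quantity of the geodesic flow with a monotonicity theorem for the Lyapunov exponents of the photon shell. On extremal Kerr, the flux of bounded compactly supported data stays bounded but need not decay, and the energy density can grow.

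## 1. Introduction and preliminaries

This article asks how fast a gas of free massless particles leaves the exterior of a Kerr black hole of mass $M$ and rotation parameter $a$. For $a=0$, Bigorgne [4] proved that the energy flux and the energy density decay faster than any inverse power of time, provided the data decay fast enough. Exponential decay, at an undetermined rate, was later obtained on spherically symmetric black holes in [15, 16, 5]. We prove matching upper and lower bounds and remove the restriction $a=0$.

For instance, if $0<|a|<M$, the energy flux of a generic continuous, compactly supported datum satisfies, for $\tau\ge1$,
$$\mathbb E[f](\tau)\sim\frac{e^{-\gamma_*\tau}}{\sqrt\tau},\qquad \gamma_*=\frac{\sqrt3\,(r_\flat-M)}{r_\flat(r_\flat+3M)},$$
where $r_\flat$ is the radius of the co-rotating circular photon orbit. We fix the notation before giving the full statements, Theorems 1.1 and 1.2.

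### 1.1 The exterior of Kerr spacetime

By scaling and reflection we take $M=1$ and $0\le a\le1$. Set
$$\Delta=r^2-2r+a^2,\qquad \rho^2=r^2+a^2\cos^2\theta,\qquad r_+=1+\sqrt{1-a^2},\qquad \kappa=\frac{r_+-1}{r_+^2+a^2}.$$
We work on $\{r\ge r_+\}$ in ingoing Kerr coordinates $(\underline u,r,\theta,\varphi)$, in which
$$\rho^2g^{-1}=\Delta\,\partial_r^2+2\big((r^2+a^2)\partial_{\underline u}+a\partial_\varphi\big)\partial_r+\partial_\theta^2+\Big(a\sin\theta\,\partial_{\underline u}+\frac{\partial_\varphi}{\sin\theta}\Big)^2 .$$
The event horizon is $\{r=r_+\}$ and $\kappa$ is its surface gravity. We put $u=\underline u-2r^*$, where $dr^*/dr=(r^2+a^2)/\Delta$.

Fix $R_0>r_+$ and let $\Sigma_\tau$ be the level sets of $\tau=\underline u-H(r)$, with $H$ continuous. On $[r_+,R_0]$, $H$ is any smooth function making the leaves spacelike, for example $H=r$. For $r>R_0$ we take
$$H'=\frac{2(r^2+a^2)}{\Delta}-\frac{a^2}{r^2+a^2}.$$
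There the leaves are spacelike if $a>0$, and are the outgoing null cones used in [4] if $a=0$.

We fix a smooth future-directed timelike vector field $N$, commuting with $\partial_{\underline u}$ and $\partial_\varphi$ and equal to $\partial_{\underline u}$ for large $r$. We also fix a large radius $R>\max(R_0,4)$, specified in Section 2. Then $\tau=\underline u+O(1)$ for $r\le R$ and $\tau=u+O(1)$ for $r\ge R$.

Constants in $\lesssim$, $O(\cdot)$ and $C$ depend only on $a,H,N,R$ and on indicated subscripts. We write $A\sim B$ if $A\lesssim B\lesssim A$, and $\langle x\rangle=(1+x^2)^{1/2}$.

### 1.2 Vlasov fields on the bundle of light cones

Let $\mathcal P$ be the bundle of future-directed null covectors $v$, and $\widehat\Sigma_\tau$ its restriction to $\Sigma_\tau$. Define
$$E=-v(\partial_{\underline u}),\quad L=v_\varphi,\quad y=v_r,\quad P=(r^2+a^2)E-aL,\quad (k\cos\psi,k\sin\psi)=\Big(\frac{L}{\sin\theta}-aE\sin\theta,\ v_\theta\Big),$$
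with $k\ge0$ and $|\psi|\le\pi$. Then $\mathcal P$ is described by
$$\Delta y^2-2Py+k^2=0,\qquad y,P\ge0. \tag{1.1}$$
The quantities $E$, $L$ and $k$ are conserved along geodesics [7]. We discard the null set $\{k=0\}$, so that $y,P>0$.

A dot denotes the derivative along the Hamiltonian flow of $\frac12\rho^2g^{-1}(v,v)$, whose parameter $\lambda$ is the Mino time. We have $\dot\tau>0$. The invariant measure on a light cone and the flux measure on $\widehat\Sigma_\tau$ are
$$d\mu_{\mathcal P}=\frac{k\,dk\,d\psi\,dy}{\rho^2\,y},\qquad d\nu=\dot\tau\,dr\,d\omega\,d\mu_{\mathcal P},\qquad d\omega=\sin\theta\,d\theta\,d\varphi. \tag{1.2}$$
By Liouville's theorem, following geodesics from one leaf to another preserves $\nu$.

A solution to the massless Vlasov equation is a measurable function $f$ on $\mathcal P\cap\{\tau\ge0\}$ which is constant along geodesics. It is determined by its datum $f_0$ on $\widehat\Sigma_0$. With $v_N=v(N)$, its energy flux and energy density are
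$$\mathbb E[f](\tau)=\int_{\widehat\Sigma_\tau}|f|\,|v_N|\,d\nu,\qquad \mathbb T[f]=\int_{\mathcal P}|f|\,|v_N|^2\,d\mu_{\mathcal P}.$$
For $a=0$ these are the two quantities whose decay is proved in [4].

### 1.3 Statement of the main results

Let $a<1$, and let $r_\flat\le r_\sharp$ be the roots of $r(r-3)^2=4a^2$ in $(1,4)$. Spherical photon orbits have radii in $[r_\flat,r_\sharp]$. On this interval put
$$\beta=\frac{\Delta}{r(r-1)^2}\in[\tfrac14,1),\qquad q=4\beta-1=\frac{4a^2-r(r-3)^2}{r(r-1)^2}.$$
Let $m(\beta)$ be the time average of $\zeta^2$ for the oscillator $\dot\zeta^2=q-2(1+2\beta)\zeta^2-\zeta^4$, with $m(\frac14)=0$. The Lyapunov exponent of the orbit of radius $r$ is
$$\gamma(r)=\frac{2\sqrt{1-\beta}}{r\big(\frac{r+3}{r-1}+m(\beta)\big)},\qquad\text{so that}\qquad \gamma_*:=\gamma(r_\flat)=\frac{\sqrt3\,(r_\flat-1)}{r_\flat(r_\flat+3)}. \tag{1.3}$$
The smallest radius $r_\theta$ of a spherical orbit reaching the latitude $\theta$ is the root $r>r_+$ of $(r-1)\rho^2-2r\Delta=2ar\sqrt\Delta\sin\theta$. With $\gamma_\theta=\gamma(r_\theta)$, we define
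$$\mathfrak e(\tau)=\frac{e^{-\gamma_*\tau}}{\sqrt{1+a\tau}},\qquad \mathfrak p(\tau,\theta)=\int_0^\infty\frac{e^{-\gamma_\theta\sigma-4\kappa(\tau-\sigma)_+}\;d\sigma}{1+(a\sigma\sin\theta\cos^2\theta)^{1/2}+(a\sigma\sin^2\theta)^{1/4}} .$$

Let $h$ be the solution with datum $h_0=\langle v_N\rangle^{-5}e^{-r/2}$. The norms of the data are
$$\mathcal E_s[f]=\mathbb E\big[|f|^sh^{1-s}\big](0)^{1/s}\quad(1\le s<\infty),\qquad \mathcal E_\infty[f]=\sup\frac{|f_0|}{h_0}.$$
Let $\mathcal W\subset\widehat\Sigma_0$ be the set of points whose geodesic satisfies $r\to r_\flat$ in the future. Finally, put $\underline y=2P/\Delta-y$, and define the *delay* $d=r\underline y/E$ for $r\ge R$, with $d=0$ for $r<R$.

**Theorem 1.1.** *Let $0\le a<1$, let $f$ be a solution to the massless Vlasov equation, and let $\tau\ge0$.*

1. *Optimal decay of the energy flux. For $1\le s\le\infty$,*
$$\mathbb E[f](\tau)\lesssim\mathfrak e(\tau)^{1-1/s}\,\mathcal E_s[f].$$
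*For every $s$ and $\tau$, some nonzero solution satisfies the reverse inequality. If $f_0$ is continuous and does not vanish identically on $\mathcal W$, then $\mathbb E[f](\tau)\gtrsim_f\mathfrak e(\tau)$.*

2. *Optimal pointwise decay. At every point of $\Sigma_\tau$,*
$$\mathbb T[f]\lesssim\frac{\mathfrak p(\tau,\theta)}{r^2}\,\mathcal E_\infty[f].$$
*For $f=h$ and $\tau$ large enough, the reverse inequality holds at every point of $\Sigma_\tau$.*

3. *Polynomially decaying data. For $p>0$ and $1<s<\infty$,*
$$\mathbb E[f](\tau)\lesssim_p\frac{\mathbb E[\langle d\rangle^pf](0)}{\langle\tau\rangle^p}+e^{-\frac{\gamma_*}{3}(1-\frac1s)\tau}\,\mathbb E\big[\langle E\rangle^{5(s-1)}|f|^s\big](0)^{1/s}, \tag{1.4}$$
$$\mathbb T[f]\lesssim_p\frac{\sup\,\langle v_N\rangle^5r^{p+2}|f_0|}{\langle\tau\rangle^p(r+\tau)^2}\qquad\text{on }\Sigma_\tau. \tag{1.5}$$

The restriction $a<1$ is necessary for decay.

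**Theorem 1.2.** *Let $a=1$.*

1. *If $f_0$ is bounded, and $r$ and $|v_N|$ are bounded on its support, then $\sup_{\tau\ge0}\mathbb E[f](\tau)<\infty$.*

2. *Assume that $f_0$ is continuous and nonzero at a point where $r>1$, $\dot r<0$, $L=2E$ and $0<k<2E$. Then, for $\tau\ge1$,*
$$\mathbb E[f](\tau)\gtrsim_f1,\qquad \sup_{\Sigma_\tau}\mathbb T[f]\gtrsim_f\tau .$$

Ingoing equatorial geodesics with $L=2E>0$ have $k=E$, so such points exist at every radius $r>1$.

**Remark 1.3.** For $a=0$, both $\mathfrak e$ and $\mathfrak p$ are comparable to $e^{-\tau/(3\sqrt3)}$. For $0<a<1$, the exponent $\gamma_\theta$ increases strictly from $\gamma_*$ at the equator to its value on the axis. For fixed $\theta$ and $\tau\to\infty$,
$$\mathfrak p\sim\begin{cases}\tau^{-\alpha}e^{-\gamma_\theta\tau}&\text{if }\gamma_\theta<4\kappa,\\ \tau^{1-\alpha}e^{-4\kappa\tau}&\text{if }\gamma_\theta=4\kappa,\\ e^{-4\kappa\tau}&\text{if }\gamma_\theta>4\kappa,\end{cases}\qquad \alpha=\begin{cases}1/4&\text{on the equator},\\ 0&\text{on the axis},\\ 1/2&\text{elsewhere}.\end{cases}$$
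We always have $\gamma_*<4\kappa$. All three regimes occur for $a$ close to $1$: then $\kappa\to0$, whereas on the axis $r_\theta\to1+\sqrt2$ and $\gamma_\theta$ stays bounded below.

**Remark 1.4.** For $a=0$, in the double null notation of [4], $d\lesssim r|v_{\underline u}|/|v_t|$. This is smaller than the weight $r(|v_{\underline u}|/|v_t|)^{1/2}$ used there. Together with [4, Proposition 6.1], which transfers the data from a Cauchy hypersurface to $\Sigma_0$, (1.4) therefore implies the flux decay estimate in the main theorem of [4] for $\tau\ge0$. In addition, the $L^s$ term now carries no spatial weight and decays exponentially. Our pointwise estimates require a bounded datum and no derivative, so their hypotheses are not comparable with those of [4].

**Remark 1.5.** We do not revisit the integrated and $r^p$-weighted estimates of [4], and we do not estimate derivatives of $f$. For $a=1$ we do not prove a pointwise upper bound.

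### 1.4 Earlier work and method

Andersson, Blue and Joudioux [2] proved energy boundedness and a degenerate integrated decay estimate on very slowly rotating Kerr spacetimes. After [4], Velozo Ruiz [15] and Weissenbacher [16] obtained exponential decay for compactly supported data, on Schwarzschild and subextremal Reissner–Nordström respectively. They estimated the volume of the momentum support, which is also our strategy. Weissenbacher further showed that moments decay polynomially on extremal Reissner–Nordström, in contrast with Theorem 1.2. On Schwarzschild, Bigorgne and Velozo Ruiz [5] used energy methods to control first derivatives. They obtained sharp polynomial decay, and exponential decay at an unspecified rate.

The Schwarzschild rate $1/(3\sqrt3M)$ is known to physicists from the luminosity of collapsing or infalling sources [1, 6]. For Kerr, Dyatlov [10] proved that trapping is normally hyperbolic in the whole subextremal range. Formulas and plots of the exponents $\gamma(r)$ can be found in [17, 11, 13]; see also [14]. Theorem 1.2 is a kinetic counterpart of the horizon instabilities of waves on extremal Kerr [3, 8, 12].

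We use a function $\Phi$ vanishing on the past-trapped geodesics. Such functions appear in [10, 15, 5], and the damping of $|v_N|$ near the horizon is the red-shift effect of [9]. Two further ingredients give exact rates.

- The quantity $\tau+\kappa^{-1}\log|v_N|+\gamma^{-1}\log|\Phi|$ is conserved up to a *bounded* error, uniformly over all geodesics in $\{r\le R\}$.
- The function $\gamma$ is strictly increasing on $[r_\flat,r_\sharp]$, but its derivative vanishes at both ends. This degeneracy produces the powers $\tau^{-1/2}$ and $\tau^{-1/4}$. We know of no earlier proof of this monotonicity.

### 1.5 Structure of the paper

Section 2 collects properties of null geodesics. Sections 3 and 4 establish the two ingredients above. The pointwise estimates are proved in Section 5, and the flux estimates are deduced in Section 6. Section 7 treats $a=1$, and Section 8 assembles the theorems.

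## 2. Null geodesics

### 2.1 Equations of motion

Put $z=a\cos\theta$, $b=a\sin\theta\cos\psi$ and $\Pi=a^2E-aL$. Then
$$P=Er^2+\Pi,\qquad \Pi=Ez^2-bk .$$
Hamilton's equations and (1.1) give
$$\dot r=\Delta y-P,\qquad \dot y=y\big(2rE-(r-1)y\big),\qquad \dot{\underline u}=(r^2+a^2)y+bk, \tag{2.1}$$
$$\dot r^2=P^2-k^2\Delta,\qquad \dot z^2=k^2(a^2-z^2)-(Ez^2-\Pi)^2. \tag{2.2}$$
Moreover $\ddot r$ and $\ddot z$ are half the derivatives, in $r$ and $z$ respectively, of the right-hand sides of (2.2). By (1.1),
$$P=\tfrac12\big(\Delta y+k^2/y\big)\ge k\sqrt\Delta,\qquad \dot r=\tfrac12\big(\Delta y-k^2/y\big). \tag{2.3}$$
On a given light cone, at fixed $(k,\psi)$, we get $\rho^2dE=dP=\dot r\,dy/y$. So on each of the sets $\{\pm\dot r>0\}$,
$$d\mu_{\mathcal P}=\frac{k\,dk\,d\psi\,dE}{|\dot r|}. \tag{2.4}$$

Let $c=|E|+k$, which is conserved, and $w=y+c$. Since $k^2\le2Py$ and $|E|\le P+k$, compactness and homogeneity give
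$$|v_N|\sim y+P\sim y+k^2/y\sim w,\qquad \dot\tau\lesssim w,\qquad |\dot r|\le P\lesssim c\qquad\text{on }\{r\le R\}. \tag{2.5}$$

**Frozen angles.** As $\Pi$ is conserved, the formula $P=(r^2+z^2)E-bk$ holds along a whole geodesic with $z$ and $b$ frozen at their values at any one of its points. With this convention,
$$P-k\sqrt\Delta=(r^2+z^2)\big(E-kV(r)\big),\qquad V(r)=\frac{\sqrt\Delta+b}{r^2+z^2}. \tag{2.6}$$
From now on the running values are written $z(\lambda)$ and $b(\lambda)$.

### 2.2 The far region

We take $R$ so large that, for $r\ge R$,
$$P=r^2E\big(1+O(r^{-1})\big),\qquad k\le2rE,\qquad \underline y\le2.1E,\qquad |v_N|\sim E,$$
$$V>0,\qquad -V'\sim r^{-2},\qquad \dot r^2\sim r^4E\big(E-kV(r)\big). \tag{2.7}$$
These follow from (2.2), (2.3) and (2.6), with constants independent of $R$. We call *duration* of a geodesic segment the increment of $\tau$ along it.

**Lemma 2.1.** *Let $a\le1$ and $R$ be large enough. A geodesic lies in $\{r\le R\}$ for an interval of times, possibly empty. A segment contained in $\{r\ge R\}$, starting at radius $r_0$ with delay $d_0$, has duration at most*
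$$\tfrac98d_0+C\le\tfrac{12}5r_0+C .$$

*Proof.* As $V'<0$ on $[R,\infty)$, every turning point there is a strict minimum of $r$. This gives the first claim.

We have $\underline y=k^2/(\Delta y)$, and (2.1) yields
$$\dot r=P-\Delta\underline y,\qquad \dot{\underline y}=\underline y\big((r-1)\underline y-2rE\big),\qquad \dot u=(r^2+a^2)\underline y+b(\lambda)k. \tag{2.8}$$
Since $|\Pi|\lesssim rE$,
$$\dot d=\frac{\underline y}{E}\big(-Er^2+\Pi+(r-a^2)\underline y\big)=-r^2\underline y\,\big(1+O(r^{-1})\big).$$
Hence $\dot u+\frac98\dot d\le k$ for $R$ large. The segment has at most two pieces on which $r$ is monotone. On each of them, by (2.7),
$$\int k\,d\lambda\lesssim\int\frac{k\,|dV|}{\sqrt{E(E-kV)}}\le2 .$$
We conclude by using $0\le d\le2.1r$ and $\tau=u+O(1)$. ∎

### 2.3 Spherical orbits

Until the end of Section 6 we assume $a<1$. Let
$$F(r,z)=\frac{(r-1)(r^2+z^2)}{2r\sqrt\Delta}-\sqrt\Delta .$$

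**Lemma 2.2.** *The function $V$ has exactly one critical point $\tilde r=\tilde r(\theta,\psi)$. It is a global maximum and solves $F(\tilde r,z)=b$. We have $\tilde r\in[r_\flat,r_\sharp]$ and $\tilde r(\frac\pi2,0)=r_\flat$. Set*
$$\tilde E=V(\tilde r)=\frac{\tilde r-1}{2\tilde r\sqrt{\Delta(\tilde r)}},\qquad \tilde\Pi=\tilde Ez^2-b,\qquad \tilde P(r)=\tilde Er^2+\tilde\Pi ,$$
*and evaluate $\beta,q$ at $\tilde r$. Then $\tilde P^2-\Delta=G^2$, where $G$ is smooth on $[r_+,\infty)$, has the sign of $r-\tilde r$, and satisfies*
$$G'(\tilde r)=\tilde\mu:=2\tilde r\tilde E\sqrt{1-\beta}>0 .$$
*Moreover, for $Z=\tilde r\zeta$,*
$$a^2-Z^2-(\tilde EZ^2-\tilde\Pi)^2=\tilde E^2\tilde r^4\big(q-2(1+2\beta)\zeta^2-\zeta^4\big). \tag{2.9}$$

*Proof.* We compute
$$V'=\frac{2r\,(F-b)}{(r^2+z^2)^2},\qquad \partial_rF=(r^2+z^2)\Big(\frac{r-1}{2r\sqrt\Delta}\Big)'<0 .$$
The function $F$ decreases from $+\infty$ to $-\infty$ on $(r_+,\infty)$. This gives the existence and uniqueness of $\tilde r$, and the value of $\tilde E$. At $\tilde r$ we have
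$$\tilde E^2=\frac1{4\tilde r^3\beta},\qquad 2\tilde E\sqrt\Delta=\frac{\tilde r-1}{\tilde r},\qquad \tilde\Pi=\sqrt\Delta-\tilde E\tilde r^2 .$$
It follows that
$$\tfrac12(\tilde P^2-\Delta)''(\tilde r)=\frac{1-\beta}{\tilde r\beta}=\tilde\mu^2,\qquad 1-2\tilde E\tilde\Pi=2\tilde E^2\tilde r^2(1+2\beta),\qquad a^2-\tilde\Pi^2=\tilde E^2\tilde r^4q .$$
The last two identities are (2.9). Next, $\beta<1$ because $\Delta\le(r-1)^2$, and $\tilde P>\sqrt\Delta$ for $r\ne\tilde r$. Hence $(\tilde P^2-\Delta)/(r-\tilde r)^2$ is a polynomial which is positive on $[r_+,\infty)$, and this defines $G$.

At $Z=z$ the left-hand side of (2.9) equals $a^2\sin^2\theta\sin^2\psi\ge0$. Thus $q\ge0$, that is $\tilde r\in[r_\flat,r_\sharp]$. If $a>0$, then $q=0$ exactly when $\theta=\frac\pi2$ and $\sin\psi=0$. As $F$ is decreasing, $\psi=0$ corresponds to $r_\flat$. ∎

Note that $r_\theta=\tilde r(\theta,0)=\min_\psi\tilde r(\theta,\psi)$. All the objects of Lemma 2.2 depend smoothly on $(z,b)$, which ranges over a compact set. Estimates involving them are therefore uniform in $(\theta,\psi)$. By (2.6) and the lemma, $r$ has at most one turning point along any geodesic.

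## 3. Monotonicity of the Lyapunov exponent

The main result of this section is the following.

**Proposition 3.1.** *Let $0<a<1$. On $[r_\flat,r_\sharp]$ we have $\gamma'(r)\sim(r-r_\flat)(r_\sharp-r)$.*

### 3.1 A Riccati equation

Write $q-2(1+2\beta)\zeta^2-\zeta^4=(\omega_+-\zeta^2)(\zeta^2-\omega_-)$, where
$$\omega_\pm=-(1+2\beta)\pm\tfrac D2,\qquad D=4\sqrt{\beta(2+\beta)},\qquad \omega_-\le-3,\qquad \omega_+=\frac q{|\omega_-|}\le\frac q3 .$$
Put $n=\omega_+/D$ and substitute $\zeta=\sqrt{\omega_+}\cos\chi$. This gives
$$m=\omega_+\frac{\int_0^{\pi/2}\cos^2\chi\,(1-n\sin^2\chi)^{-1/2}d\chi}{\int_0^{\pi/2}(1-n\sin^2\chi)^{-1/2}d\chi}=\omega_-+D\,\frac{\mathsf E(n)}{\mathsf K(n)}, \tag{3.1}$$
where $\mathsf K,\mathsf E$ are the complete elliptic integrals of parameter $n$. In particular $m$ is smooth on $[\frac14,1)$.

**Lemma 3.2.** *For $\frac14\le\beta<1$,*
$$0\le m\le\frac q6,\qquad \frac{1-\beta}{2\beta(2+\beta)}\le m'\le\frac23 .$$

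*Proof.* The weight $(1-n\sin^2\chi)^{-1/2}$ increases with $\chi$ while $\cos^2\chi$ decreases. Chebyshev's integral inequality then gives $m\le\omega_+/2\le q/6$.

Legendre's formulas are
$$\frac{d\mathsf E}{dn}=\frac{\mathsf E-\mathsf K}{2n},\qquad \frac{d\mathsf K}{dn}=\frac{\mathsf E-(1-n)\mathsf K}{2n(1-n)}.$$
Since $m/D=\mathsf E/\mathsf K-(1-n)$ and $n(1-n)D^2=q$, they give $\frac{d}{dn}(m/D)=\frac12(1-m^2/q)$. Moreover,
$$\frac{D'}D=\frac{1+\beta}{\beta(2+\beta)},\qquad Dn'=\frac{1-\beta}{\beta(2+\beta)}.$$
Hence, for $\beta>\frac14$,
$$\beta(2+\beta)\,m'=(1+\beta)m+\frac{1-\beta}2\Big(1-\frac{m^2}q\Big).$$
The lower bound follows from $m^2/q\le m/6$. For the upper bound, the right-hand side is at most
$$\frac{(1+\beta)q}6+\frac{1-\beta}2=\frac{2\beta^2+1}3\le\frac23\beta(2+\beta).$$
The case $\beta=\frac14$ follows by continuity. ∎

### 3.2 Proof of Proposition 3.1

Let $x=r-1$ and $\Gamma=x+5+4/x+rm$, so that $\gamma=2\sqrt{1-\beta}/\Gamma$. We have
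$$r\frac{d\beta}{dr}=\frac{2(1-\beta)-3\beta x}{x},\qquad \frac\Gamma r=1+m+\frac4x .$$
Consequently,
$$-\Gamma\,\frac{\gamma'}{\gamma}=1+m-\frac4{x^2}+\frac{2(1-\beta)-3\beta x}{x}\Big(m'+\frac{1+m+4/x}{2(1-\beta)}\Big).$$
The terms in $x^{-2}$ cancel, and the right-hand side equals $A(\beta)+B(\beta)/x$, where
$$A=(1+m)\frac{2-5\beta}{2(1-\beta)}-3\beta m',\qquad B=2(1-\beta)m'+1+m-\frac{6\beta}{1-\beta}.$$
By Lemma 3.2,
$$B\le2+\frac q6-\frac{6\beta}{1-\beta}=\frac q6-\frac{2q}{1-\beta}\le-q .$$
If $\beta\ge\frac25$, then $A<0$ because $m'>0$. If $\beta\le\frac25$, Lemma 3.2 gives
$$A\le\frac{(5+4\beta)(2-5\beta)}{12(1-\beta)}-\frac{3(1-\beta)}{2(2+\beta)}=-\frac{q\,(5\beta^2+20\beta+2)}{12(1-\beta)(2+\beta)}\le0 .$$
Thus $\gamma'\gtrsim q$.

At $\beta=\frac14$ the lemma gives $m=0$ and $m'=\frac23$, so $A=B=0$ there. As $A$ and $B$ are smooth, $\gamma'\lesssim q$. Finally $q\sim(r-r_\flat)(r_\sharp-r)$. ∎

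### 3.3 Consequences

From now on $\gamma$ without argument stands for $\gamma(\tilde r(\theta,\psi))$.

**Corollary 3.3.** *Let $0\le a<1$. Then $\gamma_*\le\gamma\le\frac1{3\sqrt3}<\frac15$ and $\gamma_*<4\kappa$. If $a>0$,*
$$\tilde r-r_\flat\sim1-\sin\theta\cos\psi,\qquad \gamma-\gamma_*\sim(1-\sin\theta\cos\psi)^2. \tag{3.2}$$
*For all $\tau\ge0$,*
$$\int_{-\pi}^\pi\int_0^\infty e^{-\gamma\sigma-4\kappa(\tau-\sigma)_+}\,d\sigma\,d\psi\sim\mathfrak p(\tau,\theta),\qquad \int_{\mathbb S^2}\mathfrak p(\tau,\theta)\,d\omega\sim\mathfrak e(\tau). \tag{3.3}$$

*Proof.* The upper bound on $\gamma$ follows from $\gamma(r_\sharp)=\frac{\sqrt3(r_\sharp-1)}{r_\sharp(r_\sharp+3)}$ and $r(r+3)\ge9(r-1)$. Next, $4(1-a^2)=(r_\flat-1)^2(4-r_\flat)$ and $r_\flat\le3$. Hence
$$4\kappa\ge\sqrt{1-a^2}\ge\tfrac12(r_\flat-1)>\tfrac{\sqrt3}4(r_\flat-1)\ge\gamma_* .$$
If $a=0$, $\gamma$ is constant and (3.3) follows. Assume $a>0$.

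Since $F(r_\flat,0)=a$ and $F(\tilde r,0)=b-\tilde Ez^2$, we have $\tilde r-r_\flat\sim a-b+\tilde Ez^2$. As $z^2\le2a(a-b)$, this is the first part of (3.2). The second follows by integrating Proposition 3.1.

In the same way $t:=\tilde r-r_\theta\sim\psi^2\sin\theta$, and $r_\theta-r_\flat\sim\cos^2\theta$. Also $r_\sharp-r_\theta\gtrsim1$, by continuity, since $\tilde r=r_\sharp$ only at $(\theta,\psi)=(\frac\pi2,\pm\pi)$. Proposition 3.1 then gives
$$\gamma-\gamma_\theta\sim t\,(t+r_\theta-r_\flat)\sim\psi^2\sin\theta\cos^2\theta+\psi^4\sin^2\theta .$$
For $A,B\ge0$ we have $\int_{-\pi}^\pi e^{-A\psi^2-B\psi^4}d\psi\sim(1+A^{1/2}+B^{1/4})^{-1}$. This proves the first part of (3.3).

For the measure $\sin\theta\,d\theta\,d\psi$, the function $\sin\theta\cos\psi$ is uniformly distributed on $[-1,1]$. So (3.2) gives $\iint e^{-\gamma\sigma}d\psi\,d\omega\sim\mathfrak e(\sigma)$. The second part of (3.3) follows because $\gamma_*<4\kappa$. ∎

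## 4. An almost conserved quantity

Consider a geodesic and freeze the angles at any one of its points. The function
$$y_u(r)=\frac1{\tilde P-G}$$
is smooth and positive on $[r_+,\infty)$, and satisfies $\Delta y_u=\tilde P+G$. Its graph is the unstable manifold of the spherical orbit. With $Y=y/k$, define
$$\phi=Y-y_u,\qquad \Psi=\Delta Y-\frac1{y_u},\qquad \Phi=\frac{Y^2-y_u^2}{Y^2+y_u^2}\in(-1,1),\qquad \epsilon=\frac Ek-\tilde E .$$
By (1.1),
$$\phi\,\Psi=\Delta Y^2-2\tilde PY+1=2\epsilon\,(r^2+z^2)\,Y. \tag{4.1}$$
Square brackets denote increments between the endpoints of a segment.

**Proposition 4.1.** *Along any geodesic segment contained in $\{r\le R\}$, the sign of $\Phi$ is constant and $[\log w]\le C$. If $\Phi\ne0$, then*
$$\Big[\tau+\frac1\kappa\log w+\frac1\gamma\log|\Phi|\Big]=O(1). \tag{4.2}$$
*The constants do not depend on the geodesic or on the segment.*

By homogeneity we assume $k=1$ in the rest of this section, so $c\ge1$. Let $\tilde y=y_u(\tilde r)=\Delta(\tilde r)^{-1/2}$ and
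$$\delta=|r-\tilde r|+|y-\tilde y| .$$
Since $\phi$ and $\Psi$ vanish at $(\tilde r,\tilde y)$, (4.1) shows that $\epsilon=O(\delta^2)$ for small $\delta$. All error terms are controlled by the next lemma.

**Lemma 4.2.** *Along any segment in $\{r\le R\}$, $\int c\min(1,\delta)\,d\lambda\lesssim1$.*

*Proof.* Let $X=|\dot r|+|\ddot r|/c$. The segment has at most two pieces on which $r$ is monotone. On each, $\ddot r$ is a polynomial in $r$ of degree at most three, so it changes sign at most three times. As $r\le R$ and $|\dot r|\lesssim c$, we get $\int X\,d\lambda\lesssim1$. It remains to prove $X\gtrsim c\min(1,\delta)$.

The condition $P\ge0$ forces $E\ge-1$. If $E$ is large, then $|\dot r|\gtrsim c$ by (2.2). Otherwise $(r,E,\theta,\psi)$ lies in a compact set, on which
$$X=\sqrt{P^2-\Delta}+c^{-1}|2rEP-(r-1)|$$
is continuous. If $X=0$, then $P=\sqrt\Delta$ and $2rE\sqrt\Delta=r-1$. Since $r_+>1$, this implies $r>r_+$ and $F(r,z)=b$, hence $(r,E)=(\tilde r,\tilde E)$. So $X\gtrsim1$ outside any neighbourhood of this point.

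In a small neighbourhood, $y=(P+\dot r)/\Delta$ is close to $\tilde y$, and
$$\ddot r=GG'+O(\epsilon)=\tilde\mu^2(r-\tilde r)+O(\delta^2).$$
Moreover $\dot r=\frac12(\Delta y-1/y)$ vanishes at $(\tilde r,\tilde y)$ and has a positive $y$-derivative. Hence $X\sim\delta$ there. ∎

Call a function along the segment *admissible* if it is $O(c)$ everywhere and $O(\delta)$ where $\delta$ is small. By Lemma 4.2, admissible functions have uniformly bounded integrals.

*Proof of Proposition 4.1.* Let $S$ be the length of the segment in Mino time.

*Step 1: the function $\Phi$.* Differentiating $\Delta y_u^2-2\tilde Py_u+1=0$ and $G=\Delta y_u-\tilde P$ gives
$$Gy_u'=\tilde P'y_u-(r-1)y_u^2,\qquad G'=2(r-1)y_u+\Delta y_u'-\tilde P'.$$
Together with (2.1) and (4.1), this yields
$$\dot\phi=-\phi\,\Big(G'+(r-1)\phi-\Psi\Big(\frac r{r^2+z^2}+\frac{y_u'}{2y}\Big)\Big). \tag{4.3}$$
So the sign of $\Phi$ is preserved. We claim that $\frac d{d\lambda}\log|\Phi|+\tilde\mu$ is admissible.

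Where $|\Phi|\le\frac12$, we have $y\sim1$ and $c\sim1$, and $\Phi/\phi$ is a smooth positive function of $(r,y)$. The claim then follows from (4.3), from $G'(\tilde r)=\tilde\mu$, and from the vanishing of $\dot r$ and $\dot y$ at $(\tilde r,\tilde y)$. Where $|\Phi|\ge\frac12$, $\delta$ is bounded below and
$$\dot\Phi=\frac{4y^2y_u^2}{(y^2+y_u^2)^2}\Big(2rE-(r-1)y-\frac{y_u'}{y_u}\dot r\Big)=O(c).$$
This proves the claim, and therefore
$$[\log|\Phi|]=-\tilde\mu S+O(1). \tag{4.4}$$

*Step 2: the red-shift.* By (2.1),
$$\frac{\dot w}w=\frac yw\big(2rE-(r-1)y\big)=-(r-1)y+O(c).$$
This is $O(\delta)$ for small $\delta$, so its positive part is admissible. Hence $[\log w]\le C$.

By the definition of $\kappa$, the polynomial $r^2+a^2-\kappa^{-1}(r-1)$ vanishes at $r_+$, so it is $O(\Delta)$. As $\Delta y\le2P\lesssim c$, we obtain $\dot{\underline u}+\kappa^{-1}\dot w/w=O(c)$. For small $\delta$, using $b(\lambda)=Ez(\lambda)^2-\Pi$,
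$$\dot{\underline u}=(\tilde r^2+a^2)\tilde y-\tilde\Pi+\tilde Ez(\lambda)^2+O(\delta)=\tilde E\Big(\tilde r^2\,\frac{\tilde r+3}{\tilde r-1}+z(\lambda)^2\Big)+O(\delta).$$
Lemma 4.2 now gives
$$\big[\underline u+\kappa^{-1}\log w\big]=\tilde E\int\Big(\tilde r^2\,\frac{\tilde r+3}{\tilde r-1}+z(\lambda)^2\Big)d\lambda+O(1). \tag{4.5}$$

*Step 3: averaging the polar motion.* We show that
$$\int z(\lambda)^2\,d\lambda=\tilde r^2m(\beta)\,S+O(1). \tag{4.6}$$
The constant function $\min(1,|\epsilon|)$ is admissible, so $S\min(1,|\epsilon|)\lesssim1$. It is therefore enough to consider small $\epsilon$.

By (2.2) and (2.9), $\dot z^2=E^2(Z_+-z^2)(z^2-Z_-)$ along the geodesic, with
$$Z_\pm=\tilde r^2\omega_\pm+O(\epsilon),\qquad Z_+\ge0,\qquad Z_-\le-1.$$
Thus $z(\lambda)=\sqrt{Z_+}\cos\chi$ with $\dot\chi=E\sqrt{Z_+\cos^2\chi-Z_-}\sim1$. So $z(\lambda)^2$ is periodic with bounded period. Its mean is given by (3.1) with $Z_\pm$ in place of $\omega_\pm$, hence equals $\tilde r^2m(\beta)+O(\epsilon)$. As $S|\epsilon|\lesssim1$, (4.6) follows.

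By (4.6) and (1.3), the right-hand side of (4.5) is $\tilde\mu S/\gamma+O(1)$. Combining this with (4.4) and $\tau=\underline u+O(1)$ proves (4.2). ∎

For $r\ge R$, $|v_N|$ is comparable to the conserved quantity $E$. Lemma 2.1 and Proposition 4.1 thus show that $|v_N|$ increases by at most a fixed factor along any geodesic. Consequently, for every solution,
$$\mathbb E[f](\tau)\lesssim\mathbb E[f](0). \tag{4.7}$$

## 5. Pointwise decay estimates

**Proposition 5.1.** *On $\Sigma_\tau$ we have $\mathbb T[h]\lesssim r^{-2}\mathfrak p(\tau,\theta)$, and the reverse inequality holds for $\tau$ large enough. The estimate (1.5) holds.*

### 5.1 Preparatory results

Fix a point of $\Sigma_\tau$. For each $v$ in its light cone, freeze the angles at $v$ and consider the geodesic segment joining $\Sigma_0$ to this point. The index $0$ refers to values on $\Sigma_0$.

We say that $v$ is of *type I* if the segment meets $\{r\le R\}$, and of *type II* otherwise. For type I, the index $1$ refers to the last point of the segment in $\{r\le R\}$. By Lemma 2.1, (2.5) and (2.7),
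$$\tau_1=\tau+O(1),\qquad |v_N|\sim w_1 .$$
Outside a null set, we define $\sigma>0$ by
$$|\Phi_1|=e^{-\gamma\sigma}.$$

**Lemma 5.2.** *On each of the two sets of type I covectors $\{\pm\Phi_1>0\}$, the variables $(w_1,\sigma,\psi)$ are coordinates and*
$$|v_N|^2d\mu_{\mathcal P}\lesssim r^{-2}\,w_1^3\,e^{-\gamma\sigma}\,dw_1\,d\sigma\,d\psi. \tag{5.1}$$
*On $\{\Phi_1>0\}$ the two sides are comparable, $r_0\le R$, and for $\tau$ large enough every value of $(w_1,\sigma,\psi)$ is attained. On type II covectors, and on each of the sets $\{\pm\dot r>0\}$, there is a variable $\xi\in(0,r)$ such that*
$$\frac kE\sim\xi,\qquad |v_N|^2d\mu_{\mathcal P}\sim r^{-2}E^3\,\xi\,dE\,d\xi\,d\psi. \tag{5.2}$$

*Proof.* We first show that, for type I,
$$d\mu_{\mathcal P}\lesssim r^{-2}k\,dk\,d\psi\,\frac{dy_1}{y_1}, \tag{5.3}$$
with comparability if $\Phi_1>0$. For $r\le R$ this is (1.2).

Let $r>R$. Then $\dot r>0$ and $\dot r_1>0$. Since $V(r)\le V(R)$, (2.7) gives $\dot r\gtrsim r^2\dot r_1$. So (5.3) follows from (2.4) and $dE/\dot r_1\sim dy_1/y_1$. By (2.3) and (4.1), the condition $\Phi_1>0$ is equivalent to $E>k\tilde E$. In that case $E-kV(R)\gtrsim E$, so $\dot r\sim r^2\dot r_1$. Conversely, an outgoing covector with $E>k\tilde E$ has no turning point. Followed backwards, it reaches $r=R$ after a bounded duration, so it is of type I if $\tau$ is large.

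Now put $Y=y_1/k$. By (2.5), $w_1=k\,\Omega(\psi,Y)$ with $\Omega\sim Y+Y^{-1}$. Hence
$$k\,dk\,\frac{dy_1}{y_1}=w_1\,dw_1\,\frac{dY}{Y\Omega^2}\sim w_1\,dw_1\,d\Phi_1 ,$$
which gives (5.1).

At $r=R$, the inequality $\Phi>0$ implies $\dot r>kG(R)>0$, by (2.3). As the sign of $\Phi$ is preserved, a geodesic with $\Phi_1>0$ cannot have entered $\{r\le R\}$ through $r=R$. So $r_0\le R$.

For type II, write $y=ke^t/\sqrt\Delta$ with $t\in\mathbb R$. Then $P=k\sqrt\Delta\cosh t$, so $E\sim ke^{|t|}/r$. Moreover $E$ is proportional to $k$ at fixed $(t,\psi)$. Setting $\xi=re^{-|t|}$ in (1.2) gives (5.2). ∎

The next lemma locates the initial point of the segment.

**Lemma 5.3.** *The following estimates hold.*

- *(Ia) If $v$ is of type I and $r_0\le R$, then $|v_N|_0\sim w_1e^{\kappa(\tau-\sigma)_+}$.*
- *(Ib) If $v$ is of type I and $r_0>R$, then $|v_N|_0\sim w_1$ and $\frac{12}5r_0\ge\tau-\sigma-C$.*
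- *(II) If $v$ is of type II, then $|v_N|_0\sim E$, $\frac{12}5r_0\ge\tau-C$ and $r_0\gtrsim\xi$.*

*Proof.* In case (Ia), (4.2) reads
$$w_0\sim w_1\,e^{\kappa(\tau-\sigma)}\,|\Phi_0|^{-\kappa/\gamma}.$$
Together with $|\Phi_0|<1$ and $w_0\gtrsim w_1$, this gives the lower bound. It also gives the upper bound when $|\Phi_0|\ge\frac12$. When $|\Phi_0|\le\frac12$, (2.5) gives $w_0\sim k\le w_1$.

In case (Ib), denote by "in" the point where the segment enters $\{r\le R\}$. Then $w_{\rm in}\sim E\le w_1\lesssim w_{\rm in}$, so all these quantities are comparable to $|v_N|_0$. Now (4.2) gives $\tau-\sigma\le\tau_{\rm in}+C$, and $\tau_{\rm in}\le\frac{12}5r_0+C$ by Lemma 2.1.

Case (II) follows from Lemma 2.1 and $k\le2r_0E$. ∎

### 5.2 Proof of Proposition 5.1

Recall that $h=\langle|v_N|_0\rangle^{-5}e^{-r_0/2}$, and that $\int_0^\infty\langle Aw\rangle^{-5}w^3dw\sim A^{-4}$ for $A>0$.

By Lemmas 5.2 and 5.3, the contribution of case (Ia) to $r^2\mathbb T[h]$ is bounded by a constant times
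$$\int_{-\pi}^\pi\int_0^\infty e^{-\gamma\sigma-4\kappa(\tau-\sigma)_+}\,d\sigma\,d\psi\sim\mathfrak p(\tau,\theta).$$
For large $\tau$, the covectors with $\Phi_1>0$ alone contribute an amount comparable to this integral. This proves the lower bound.

In case (Ib), $h\lesssim\langle w_1\rangle^{-5}e^{-(\tau-\sigma)_+/5}$. Since $\gamma\le\frac1{3\sqrt3}<\frac15$, the contribution is bounded by a constant times
$$\int_{-\pi}^\pi\int_0^\infty e^{-\gamma\sigma-(\tau-\sigma)_+/5}\,d\sigma\,d\psi\lesssim\int_{-\pi}^\pi e^{-\gamma\tau}d\psi\lesssim\mathfrak p(\tau,\theta).$$

In case (II), we split $\frac12=\frac{12}{25}+\frac1{50}$ and obtain
$$h\lesssim\langle E\rangle^{-5}\,e^{-\tau/5}\,e^{-r_0/50}. \tag{5.4}$$
As $r_0\gtrsim\xi$, (5.2) shows that the contribution is $O(e^{-\tau/5})$, which is $O(\mathfrak p)$.

For (1.5), suppose that $|f_0|\le\langle v_N\rangle^{-5}r^{-p-2}$. The same computations bound the contribution of type I to $\mathbb T[f]$ by a constant times
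$$r^{-2}\int_0^\infty e^{-\gamma_*\sigma}\langle(\tau-\sigma)_+\rangle^{-p-2}d\sigma\lesssim_pr^{-2}\langle\tau\rangle^{-p-2},$$
and that of type II by a constant times
$$r^{-2}\int_0^r(1+\tau+\xi)^{-p-2}\,\xi\,d\xi .$$
Both are $O_p\big(\langle\tau\rangle^{-p}(r+\tau)^{-2}\big)$. ∎

## 6. Energy decay estimates

**Proposition 6.1.** *The first item of Theorem 1.1 and the estimate (1.4) hold.*

### 6.1 Upper bounds

We first note that
$$\dot\tau\lesssim|v_N|\qquad\text{for covectors of type I}. \tag{6.1}$$
For $r\le R$ this is (2.5). For $r>R$ we have $k\le2RE$ and $y\ge P/\Delta\gtrsim E$. Hence $r^2\underline y\sim k^2/y\lesssim E$, and (6.1) follows from (2.8) and $\dot\tau=\dot u+a^2\dot r/(r^2+a^2)$.

By (6.1), Proposition 5.1 and (3.3), type I contributes to $\mathbb E[h](\tau)$ at most a constant times
$$\iint r^{-2}\mathfrak p(\tau,\theta)\,dr\,d\omega\lesssim\mathfrak e(\tau).$$
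By (5.4) and the invariance of $\nu$, type II contributes at most a constant times $e^{-\tau/5}\,\mathbb E[\langle v_N\rangle^{-5}e^{-r/50}](0)$. The last flux is finite because $\dot\tau\lesssim r^2|v_N|$. Thus
$$\mathbb E[h](\tau)\lesssim\mathfrak e(\tau),$$
which is the case $s=\infty$. For $s<\infty$, the function $|f|^sh^{1-s}$ is a solution. Hölder's inequality and (4.7) give
$$\mathbb E[f](\tau)\le\mathbb E\big[|f|^sh^{1-s}\big](\tau)^{1/s}\;\mathbb E[h](\tau)^{1-1/s}\lesssim\mathcal E_s[f]\,\mathfrak e(\tau)^{1-1/s}.$$

We turn to (1.4). By (4.7) we may assume $\tau$ large. By (4.7) again, the geodesics with $d_0\ge\tau/4$ contribute $O_p\big(\tau^{-p}\mathbb E[\langle d\rangle^pf](0)\big)$.

By Lemma 2.1, the other geodesics crossing $\Sigma_\tau$ are of type I, and are first in $\{r\le R\}$ at a time $\tau_{\rm in}\le\frac9{32}\tau+C\le\frac\tau3$. Then (4.2) gives
$$\sigma+\kappa^{-1}\log\frac{w_{\rm in}}{w_1}\ge\frac{2\tau}3-C,\qquad w_{\rm in}\sim|v_N|_0 .$$
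Where $\sigma\le\tau/3$, we get $|v_N|\lesssim e^{-\kappa\tau/3}|v_N|_0$. This part contributes $O\big(e^{-\kappa\tau/3}\mathbb E[f](0)\big)$.

Let $\mathcal A\subset\widehat\Sigma_\tau$ be the remaining set, where $\sigma>\tau/3$. There $\Phi_1$ is small, so $\epsilon$ is small by (4.1), and $E\sim k\sim w_1$. By (5.1) and (6.1),
$$\int_{\mathcal A}\langle E\rangle^{-5}|v_N|\,d\nu\lesssim e^{-\gamma_*\tau/3}.$$
Hölder's inequality and (4.7), applied to the solution $\langle E\rangle^{5(s-1)}|f|^s$, bound the contribution of $\mathcal A$ by the last term of (1.4).

### 6.2 Lower bounds

At a point of $\mathcal W$, freeze the angles. The polynomial $P^2-k^2\Delta$ has a double root at $r_\flat$, so $\epsilon=0$ and $\tilde r=r_\flat$. Moreover $\dot r=-kG(r)$, which means $\Psi=0$. If $a>0$, (3.2) shows that $(\theta,\psi)=(\frac\pi2,0)$. If $a=0$, we can arrange this by a rotation.

Suppose that $f_0$ is continuous and nonzero at a point of $\mathcal W$. Moving slightly within $\mathcal W$, we may assume $r\ne r_\flat$. Enlarging $R$, we may assume $r_+<r<R$. Then $\dot r\ne0$ and $\Phi\ne0$ at this point. Hence $(r,\theta,\varphi,k,\psi,\epsilon)$ are coordinates on a small neighbourhood $\mathcal U\subset\widehat\Sigma_0$. On $\mathcal U$, the quantities $|f_0|$, $|\Phi|$, $k$, $w$ and the density of $\nu$ are comparable to $1$, with constants that may now depend on $f$.

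For a small $\eta>0$, let
$$\mathcal B_\tau=\mathcal U\cap\{|\epsilon|\le\eta\,e^{-\gamma\tau}\}.$$
If $a>0$, (3.2) shows that $\gamma-\gamma_*$ is comparable to the fourth power of the distance from $(\theta,\psi)$ to $(\frac\pi2,0)$. If $a=0$, $\gamma$ is constant. In both cases,
$$\nu(\mathcal B_\tau)\sim\eta\,\mathfrak e(\tau).$$

Follow a geodesic from $\mathcal B_\tau$ as long as $r_+\le r\le R$ and its time $\tau'$ is at most $\tau$. We have $c\le w\lesssim w_0$, so $w\sim1$, and $Y\sim1$ by (2.5). Then (4.2) gives $|\Phi|\sim e^{-\gamma\tau'}$, and (4.1) gives
$$|\Psi|\lesssim\eta .$$
At $r=r_+$, however, $|\Psi|=1/y_u\gtrsim1$. At $r=R$ with $\dot r\ge0$, we have $\Delta Y\ge\sqrt\Delta$, so
$$\Psi\ge\sqrt\Delta-(\tilde P-G)\gtrsim1 ,$$
because $(\tilde P-G)(\tilde P+G)=\Delta$ and $G(R)>0$.

For $\eta$ small, independently of $\tau$, the geodesic therefore reaches $\Sigma_\tau$, with $|v_N|\sim1$. This proves $\mathbb E[f](\tau)\gtrsim_f\mathfrak e(\tau)$.

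Finally, fix one such neighbourhood $\mathcal U$ and take $f_0=\mathbf 1_{\mathcal B_\tau}$. Then $\mathbb E[f](\tau)\sim\mathfrak e(\tau)$ and $\mathcal E_s[f]\sim\mathfrak e(\tau)^{1/s}$. This proves optimality for every $s$ and completes the proof of Proposition 6.1. ∎

## 7. The extremal case

Let $a=1$ and $x=r-1$, so that $\Delta=x^2$. With $j=2E-L$, the value of $P$ on the horizon, we have
$$P=j+E(2x+x^2),\qquad \dot r^2=W\,(P+kx),\qquad W=P-kx=Ex^2+(2E-k)x+j\ge0 .$$
As $W$ is either convex or decreasing on $x\ge0$, $r$ has at most one turning point. In terms of frozen angles, $j$ and the discriminant of $W$ are
$$j=(1+z^2)E-bk,\qquad \mathcal D=k^2-4(1-b)kE-4z^2E^2. \tag{7.1}$$
Let $\Lambda=\log_+(k^2/|\mathcal D|)$ if $k/(4R)\le E\le k$, and $\Lambda=0$ otherwise. Put
$$J=1+|j/c|^{1/4}\Lambda .$$
The level sets of $t^*=\underline u-r$ are spacelike. So, on $\{r\le R\}$, we have $\dot t^*\sim w$ and $t^*=\tau+O(1)$.

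### 7.1 Time spent near the black hole

**Lemma 7.1.** *We have*
$$\int_{\{1\le r\le R,\ W>0\}}\frac{P\,dr}{|\dot r|}\lesssim J. \tag{7.2}$$
*Along a segment in $\{r\le R\}$ of duration $T$, on which $w$ is initially equal to $w_0$,*
$$w\lesssim w_0+c\,(1+T),\qquad T\lesssim\frac{w_0}c+\frac{c\,J}{|j|}. \tag{7.3}$$

*Proof.* By homogeneity take $c=1$. We have
$$\frac P{|\dot r|}\le\sqrt{\frac PW}\le1+\sqrt{\frac{kx}W}.$$
If $E\notin[k/(4R),k]$, then $|W'|=|2Er-k|\gtrsim1$, and (7.2) follows.

Otherwise $E\sim k\sim1$ and $W=E\big((x-\tilde x)^2-\delta_0\big)$. Here $\tilde x$ and $\delta_0=\mathcal D/(4E^2)$ are bounded, and $j=E(\tilde x^2-\delta_0)$. Thus
$$\sqrt x\lesssim|x-\tilde x|^{1/2}+|j|^{1/4}+|\delta_0|^{1/4}.$$
Over any bounded range of $t$ on which $t^2>\delta_0$,
$$\int\frac{|t|^{1/2}\,dt}{\sqrt{t^2-\delta_0}}\lesssim1,\qquad \int\frac{dt}{\sqrt{t^2-\delta_0}}\lesssim1+\log_+\frac1{|\delta_0|}.$$
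This proves (7.2). In particular $\int P\,d\lambda\lesssim J$ along the segment.

By (2.1), $\dot w\le2r|E|y\lesssim\dot t^*$, which gives the first part of (7.3). For the second, (2.1) yields the identity
$$\frac d{d\lambda}(xy-Ex)=-jy+EP. \tag{7.4}$$
By (1.1), $(xy)^2\le2Py\le2j_+y+Cxy$, so $0\le xy\le C+\sqrt{2j_+y}$.

We integrate (7.4). If $j<0$, the boundary terms are bounded. If $j>0$, the final value of $xy$ has a favourable sign. In both cases,
$$|j|\int y\,d\lambda\lesssim J+\sqrt{|j|\,w_0}\lesssim J+|j|\,w_0 .$$
We conclude with $T\lesssim1+\int(y+P)\,d\lambda$ and $|j|\lesssim1$. ∎

### 7.2 Boundedness of the flux

Enlarging $R$ and rescaling $v$, we may assume $|f_0|\le\mathbf 1_{\mathcal K}$, where $\mathcal K=\{r\le R,\ w\le1\}$. This set has finite $\nu$-measure.

By Lemmas 2.1 and 7.1, a geodesic from $\mathcal K$ which crosses $\Sigma_\tau$ does so with $|v_N|\lesssim1+c\tau$. This already bounds the flux for bounded $\tau$. Such a geodesic also stays in $\{r\le R\}$ for a duration at least $\tau-C$. For large $\tau$, (7.3) then shows that either $c\tau\lesssim1$, or it starts in
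$$\mathcal A=\mathcal K\cap\big(\{|j|\le Cc/\tau\}\cup\{\Lambda\ge\tau^{1/4}/C\}\big).$$
Therefore
$$\mathbb E[f](\tau)\lesssim1+\tau\int_{\mathcal A}c\,d\nu .$$

On $\mathcal K$ we have $k^2\le2P$ and $E^2\lesssim P^2+k^2$, so $ck\lesssim P$. By (2.4) and (2.5),
$$c\,d\nu\lesssim\frac{P\,dr}{|\dot r|}\,d\omega\,d\psi\,dk\,dE .$$
At fixed $(\theta,\psi,k,E)$, the quantities $j$ and $\Lambda$ do not depend on $r$. By (7.2), it suffices to prove that, uniformly in $\theta,\psi$ and $k\le1$,
$$\int_{\{|E|\le1,\ |j|\le Cc/\tau\}}J\,dE+\int_{\{|E|\le1,\ \Lambda\ge\tau^{1/4}/C\}}J\,dE\lesssim\frac1\tau. \tag{7.5}$$

By (7.1), $\mathcal D/k^2$ is a concave non-increasing function of $E/k\in[0,1]$, equal to $1$ at $0$. Its slope is therefore at most $-\frac12$ wherever $|\mathcal D|\le k^2/2$. Hence $|\{E:\Lambda>t\}|\lesssim e^{-t}$, and all moments of $\Lambda$ are bounded.

By (7.1) again, the first domain in (7.5) has length $O(\tau^{-1})$. Hölder's inequality bounds the first integral by a constant times
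$$\tau^{-1}+\tau^{-1/4}\,\tau^{-3/4}\,\|\Lambda\|_{L^4}.$$
On the second domain, $J\lesssim\Lambda\lesssim\Lambda^5/\tau$. This proves (7.5).

### 7.3 Concentration at the horizon

Consider a point as in the second item of Theorem 1.2, and enlarge $R$ so that $r<R$ there. At this point $j=0$, and $(r,\theta,\varphi,k,\psi,j)$ are coordinates on a small neighbourhood $\mathcal U$. On $\mathcal U$, the quantities $|f_0|$, $x$, $E$, $k$, $2E-k$ and the density of $\nu$ are comparable to $1$, and $\dot r<0$. For $\tau\ge1$ and small $\eta$, the set
$$\mathcal B_\tau=\mathcal U\cap\{0<j<\eta/\tau\}$$
has measure comparable to $\eta/\tau$.

Along a geodesic from $\mathcal B_\tau$ we have $W\sim P\sim j+x$. Hence $-\dot r\sim j+x$ and, by (2.3),
$$y=\frac{k^2}{P-\dot r}\sim\frac1{j+x}.$$
It follows that $\dot t^*\sim w\sim(j+x)^{-1}$, and so
$$\frac d{dt^*}\,\frac1{j+x}\sim1 .$$
Thus $(j+x)^{-1}\sim1+\tau'$ at time $\tau'$, until the horizon is reached. On the horizon, $(j+x)^{-1}>\tau/\eta$.

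For small $\eta$, the geodesic therefore crosses $\Sigma_\tau$, with $|v_N|\sim\tau$ and $x\lesssim1/\tau$. Consequently,
$$1\lesssim_f\int_{\widehat\Sigma_\tau\cap\{r-1\le C/\tau\}}|f|\,|v_N|\,d\nu\lesssim_f\frac1\tau\,\sup_{\Sigma_\tau}\mathbb T[f]. \tag{7.6}$$

## 8. Proof of Theorems 1.1 and 1.2

The first item of Theorem 1.1 and (1.4) are Proposition 6.1. Since $|f|\le\mathcal E_\infty[f]\,h$, the second item and (1.5) follow from Proposition 5.1. The first item of Theorem 1.2 was proved in Subsection 7.2, and the second follows from (7.6). ∎
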